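\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propAone}{Proposition A1}
\newtheorem*{propAtwo}{Proposition A2}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Smooth minimizing biharmonic maps]{Smooth minimizing biharmonic maps with prescribed boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth map $S^4\to S^4$ of degree zero extends to a smooth biharmonic map $\overline{B^5}\to S^4$. This answers a question of Hong and Wang. The extension can be taken to be a minimizing biharmonic map. The same holds for the trace of any null-homotopic map on a bounded smooth domain of any dimension $n\ge2$, and for every closed target without relative nullity. One can also prescribe the relative homotopy class, and the normal derivative outside a set of arbitrarily small measure. A corresponding existence theorem holds for intrinsic biharmonic maps.
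\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded smooth domain with inner unit normal $\nu$, and $N\subset\R^L$ is a smooth closed submanifold of dimension $k\ge1$. We write $P(q)$ for the orthogonal projection onto $T_qN$ and $A_q$ for the second fundamental form. The Hessian energy of $u\in W^{2,2}(\Omega,N)$ is
\begin{equation}
\HH(u)=\int_\Omega|\Delta u|^2\,dx .
\end{equation}
Its critical points are the (extrinsic) \emph{biharmonic maps}. A smooth map is biharmonic exactly when
\begin{equation}\label{ext}
P(u)\Delta^2u=0 .
\end{equation}
We call $u$ a \emph{minimizing biharmonic map} if it minimizes $\HH$ in
\[
W^{2,2}_u(\Omega,N)=\{v\in W^{2,2}(\Omega,N):\ v-u\in W^{2,2}_0(\Omega,\R^L)\}.
\]

Partial regularity of stationary biharmonic maps is due to Chang--Wang--Yang \cite{CWY} for spheres and to Wang \cite{W} for general targets. The singular set of a minimizer has dimension at most $n-5$, by Hong--Wang \cite{HW} and Scheven \cite{S}. For smooth data it stays away from the boundary, by Mazowiecka \cite{M}. When $n\le4$, regularity theory yields smooth solutions of the boundary value problem (see \cite{LW}, \cite{HLLW}). When $n\ge5$, minimization need not do so, even in the absence of a topological obstruction: Hong and Wang \cite[Proposition A2]{HW} found data of degree zero for which every minimizer into $S^4$ is singular. In analogy with a problem of Hardt--Lin \cite{HL} on harmonic maps, they raised the following question in the introduction of \cite{HW}.

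\smallskip
\noindent\emph{Is every smooth map $\psi:S^4\to S^4$ of degree zero the boundary value of a biharmonic map in $C^\infty(\overline{B^5},S^4)$?}
\smallskip

To approach it they introduced relaxed energies modelled on those of Bethuel--Brezis--Coron \cite{BBC}. Hong--Yin \cite{HY} later constructed minimizers of the relaxation of $\HH$, which for $n=5$ are smooth outside a $1$-rectifiable set. Equivariant solutions were studied by Cooper \cite{C1,C2}. To our knowledge the question has remained open. We show that the answer is yes.

\begin{thmA}
Every $\psi\in C^\infty(S^4,S^4)$ of degree zero is the boundary value of infinitely many minimizing biharmonic maps $u\in C^\infty(\overline{B^5},S^4)$.
\end{thmA}

The analogous statement for minimizing harmonic maps from $B^3$ to $S^2$ is false \cite{HL}. There is no conflict with the example in \cite{HW}, where the normal derivative is fixed as well. The question leaves the normal derivative free, and we need only a small part of this freedom.

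The dimensions play no role in our proof. We say that $N$ has \emph{no relative nullity} if
\begin{equation}\label{hypA}
A_q(z,\cdot)\ne0\qquad\text{for all }q\in N,\ 0\ne z\in T_qN .
\end{equation}
This holds whenever $N$ is contained in a round sphere. It thus covers all spheres and the standard embeddings of projective spaces, Grassmannians, Stiefel manifolds and compact Lie groups. Every closed Riemannian manifold has an isometric embedding of this kind.

\begin{thmB}
Assume \eqref{hypA}. Let $u_0\in C^\infty(\overline\Omega,N)$ be freely homotopic to a constant, let $\psi=u_0|_{\p\Omega}$, and let $\chi$ be a smooth section of $\psi^*TN$. For every $\eta>0$ there is a biharmonic map $u\in C^\infty(\overline\Omega,N)$ such that
\begin{enumerate}
\item[(a)] $u=\psi$ on $\p\Omega$, and $u$ is homotopic to $u_0$ relative to $\p\Omega$;
\item[(b)] $\mathcal H^{n-1}(\{\p_\nu u\ne\chi\})<\eta$ and $\|\p_\nu u-\chi\|_{H^{-1}(\p\Omega)}<\eta$;
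\item[(c)] $u$ is the unique minimizer of $\HH$ in $W^{2,2}_u(\Omega,N)$. In fact, every $v$ in this class satisfies
\begin{equation}\label{strong}
\HH(v)\ge\HH(u)+\frac12\int_\Omega|\Delta(v-u)|^2\,dx .
\end{equation}
\end{enumerate}
\end{thmB}

If $\Omega$ is contractible, the hypothesis on $u_0$ is automatic. A smooth boundary map then has a smooth minimizing biharmonic extension if and only if it has a continuous extension. Moreover, all singularities of the minimizers with the data of $u_0$ can be removed by changing only the normal derivative, on a set of small measure. For harmonic maps, Mazowiecka--Strzelecki \cite{MS} showed, in the opposite direction, that small changes of the data can create singularities.

The method also applies to \emph{intrinsic} biharmonic maps. These are the critical points of $\int_\Omega|T(u)|^2$, where $T(u)=P(u)\Delta u$ is the tension field. Their equation is (see \cite{J})
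\begin{equation}\label{int}
\sum_{i=1}^n\big(D_iD_iT(u)+R(T(u),\p_iu)\p_iu\big)=0,\qquad D_i=P(u)\p_i .
\end{equation}
Here $R$ is the curvature tensor of $N$, with the sign for which $R(z,e)e\cdot z\ge0$ on spheres. We replace \eqref{hypA} by the condition
\begin{equation}\label{hypR}
\text{for all $q\in N$ and $0\ne z\in T_qN$ there is $e\in T_qN$ with }R(z,e)e\ne0 .
\end{equation}
It holds if the Ricci tensor is nondegenerate, for instance on $S^k$ with $k\ge2$.

\begin{thmC}
Assume \eqref{hypR}, and let $u_0,\psi,\chi,\eta$ be as in Theorem B. There is an intrinsic biharmonic map $u\in C^\infty(\overline\Omega,N)$ which satisfies {\rm(a)} and {\rm(b)} and is not harmonic.
\end{thmC}

We use no relaxed energy. The key ingredient is a nonlinear boundary layer. Suppose the normal derivative oscillates with wavelength $\delta$ and amplitude $s/\delta$. The solution then oscillates with amplitude $s$ in a layer of thickness $\delta$. For the linear equation it would return to its boundary value beyond the layer. A resonance in the nonlinearity shifts this value by an amount of order $s^3$, and the possible shifts span the tangent space of $N$. By stacking finitely many layers of very different thicknesses, we pass from a constant in the interior to $\psi$ on the boundary. The shifts add up, while the scale invariant quantity
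\begin{equation}\label{seminorm}
[u]=\sup_\Omega\big(d\,|\nabla u|+d^2|\nabla^2u|\big),\qquad d(x)=\operatorname{dist}(x,\p\Omega),
\end{equation}
remains of order $s$. Hardy's inequality then gives both an exact solution and its minimality.

Several ideas come from other settings. Successive one-directional oscillations at separated scales go back to Nash \cite{N}. Layer correctors on a half cylinder are standard in homogenization \cite{BLP}. Coron--Cr\'epeau \cite{CC} used a third order expansion to reach directions missed by a linearized control problem. Proving minimality by an inequality of Hardy type is familiar from the study of the equator map \cite{JK}, \cite{HT}.

The exceptional set in (b) cannot be removed, and the hypothesis on $u_0$ in Theorem B cannot be dropped (Propositions A1 and A2). We do not decide whether, for maps $B^5\to S^4$ in an unspecified homotopy class, a smooth solution exists when both $\psi$ and $\chi$ are prescribed everywhere.

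Section 2 shows that an approximate solution with small $[u]$ lies near an exact, minimizing one. Section 3 constructs the boundary layers. The theorems are proved in Section 4. Section 5 is an appendix containing the examples.

\section{A criterion for existence and minimality}

We treat both equations at once. Let $E(u)$ be the left side of \eqref{ext} in the extrinsic case, and of \eqref{int} in the intrinsic case. It is tangent to $N$ along $u$. Applying $\p_i\Delta$ to $(I-P(u))\p_iu=0$ and summing over $i$, we see that in both cases
\begin{equation}
E(u)=\Delta^2u+\cN(u),
\end{equation}
where $\cN(u)$ is a finite sum of multilinear terms with smooth coefficients, of the form
\begin{equation}\label{form}
c(u)[\p^{\alpha_1}u,\dots,\p^{\alpha_j}u],\qquad j\ge2,\quad|\alpha_i|\ge1,\quad\sum_i|\alpha_i|=4 .
\end{equation}

Fix $r_0>0$ and $\Pi\in C_c^\infty(\R^L,\R^L)$ which is the nearest point projection onto $N$ on a neighborhood of the closure of $O=\{\operatorname{dist}(\cdot,N)<r_0\}$. The expression $\cN(\Pi(u))$ is again a sum of terms \eqref{form}. After cutting off its coefficients, we may assume that $\cN$ is defined for all maps into $\R^L$, has compactly supported coefficients, and satisfies
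\begin{equation}\label{proj}
\cN(u)=\cN(\Pi(u))\qquad\text{if $u$ takes values in $O$.}
\end{equation}
The product rule removes the third derivatives. Thus $\cN(u)=\operatorname{div}F(u)+f(u)$, where
\begin{equation}\label{div}
\begin{split}
F(u)&=a_0(u)[\nabla u,\nabla^2u],\\
f(u)&=a_1(u)[\nabla^2u,\nabla^2u]+a_2(u)[\nabla u,\nabla u,\nabla^2u]+a_3(u)[\nabla u,\nabla u,\nabla u,\nabla u].
\end{split}
\end{equation}

Put $p=2n$, and let $\|\cdot\|_{j,r}$ denote the norm of $W^{j,r}(\Omega)$. We use two standard facts. First,
\begin{equation}\label{iso}
\Delta^2:W^{j+2,p}\cap W^{2,p}_0(\Omega)\to W^{j-2,p}(\Omega)
\end{equation}
is an isomorphism for every integer $j\ge0$ (see \cite{ADN}, \cite[Section 2.5]{GGS}). Second, Hardy's inequality gives
\begin{equation}\label{hardy}
\|d^{-2}z\|_{L^r}+\|d^{-1}\nabla z\|_{L^r}\le C\|z\|_{2,r},\qquad z\in W_0^{2,r}(\Omega),\quad 1<r<\infty .
\end{equation}
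By duality,
\begin{equation}\label{dual}
\|\operatorname{div}F+f\|_{-2,p}\le C\big(\|dF\|_{L^p}+\|d^2f\|_{L^p}\big).
\end{equation}
Since $p>n$, we also have $W^{2,p}\subset C^1(\overline\Omega)$ and $L^{p/2}\subset W^{-1,p}$.

The constant $\eps_0=\eps_0(\Omega,N)\in(0,1)$ below is fixed so small that Lemmas \ref{exact} and \ref{min} hold. In their proofs, $C$ depends only on $\Omega$ and $N$.

\begin{definition}
A map $U\in C^\infty(\overline\Omega,N)$ is \emph{admissible} if
\[
[U]<\eps_0\qquad\text{and}\qquad\res(U):=\|d^2E(U)\|_{L^p(\Omega)}<\eps_0 .
\]
\end{definition}

\begin{lemma}\label{exact}
For every admissible $U$ there is $u\in C^\infty(\overline\Omega,N)$ with $E(u)=0$, such that $w=u-U$ belongs to $W^{2,p}_0$ and $\|w\|_{2,p}\le C\eps_0$. The maps $u$ and $U$ have the same trace and the same normal derivative, and are homotopic relative to $\p\Omega$.
\end{lemma}

\begin{proof}
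We look for a fixed point in $W_0^{2,p}(\Omega,\R^L)$ of
\[
\mathcal K(w)=-(\Delta^2)^{-1}\big(E(U)+\cN(U+w)-\cN(U)\big).
\]
By \eqref{iso} and \eqref{dual}, $\|\mathcal K(0)\|_{2,p}\le C_1\eps_0$. If $\|w\|_{2,p}\le2C_1\eps_0$, then $u=U+w$ satisfies
\begin{equation}\label{pointwise}
|\nabla u|\le C\eps_0d^{-1},\qquad|\nabla^2u|+|\nabla u|^2\le C\eps_0d^{-2}+|\nabla^2w| .
\end{equation}
For $z\in W^{2,p}_0$ put
\[
g=|\nabla^2z|+d^{-1}|\nabla z|+d^{-2}|z|+|\nabla^2w||z|,
\]
so that $\|g\|_{L^p}\le C\|z\|_{2,p}$. By \eqref{div} and \eqref{pointwise}, the linearizations of $F$ and $f$ satisfy
\[
|DF(u)z|\le C\eps_0d^{-1}g+C|\nabla^2w||\nabla z|,\qquad
|Df(u)z|\le C\eps_0d^{-2}g+C|\nabla^2w|\,g .
\]
We estimate the last product in $L^{p/2}$ and the other three terms by \eqref{dual}. This gives $\|D\cN(u)z\|_{-2,p}\le C\eps_0\|z\|_{2,p}$. For small $\eps_0$, the map $\mathcal K$ is therefore a contraction of the closed ball of radius $2C_1\eps_0$ into itself. Its fixed point gives a solution $u=U+w$ of $\Delta^2u+\cN(u)=0$, with $|w|<r_0$.

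Since $F(u)\in L^p$ and $f(u)\in L^{p/2}$, we have $\cN(u)\in W^{-1,p}$. Hence $u\in W^{3,p}$ by \eqref{iso}. Then $\cN(u)\in L^p$, and repeated use of \eqref{iso} gives $u\in C^\infty(\overline\Omega)$.

It remains to see that $u$ takes values in $N$. The function $\xi=u-\Pi(u)$ is normal to $N$ at $\Pi(u)$, and $\xi=\nabla\xi=0$ on $\p\Omega$. By \eqref{proj}, $\Delta^2\xi+E(\Pi(u))=0$. The second term is tangent, so multiplication by $\xi$ yields $\int|\Delta\xi|^2=0$. Thus $\xi=0$. The required homotopy is $\Pi(U+sw)$, $0\le s\le1$.
\end{proof}

\begin{lemma}\label{min}
{\rm(a)} In the extrinsic case, the map $u$ of Lemma \ref{exact} satisfies \eqref{strong}.

{\rm(b)} Among the maps produced by Lemma \ref{exact} with a given trace, at most one is harmonic.
\end{lemma}

\begin{proof}
(a) Let $v\in W^{2,2}_u(\Omega,N)$, $z=v-u$ and $\xi=z-P(u)z$. Since $z=\Pi(u+z)-\Pi(u)$ and $D\Pi(u)=P(u)$, Taylor's formula gives
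\[
\xi=\int_0^1(1-s)D^2\Pi(u+sz)[z,z]\,ds .
\]
As $z$ is bounded, it follows that
\begin{equation}\label{xi}
|\xi|\le C|z|^2,\qquad|\nabla\xi|\le C\big(|z||\nabla z|+|\nabla u||z|^2\big).
\end{equation}
The vector $\Delta^2u=-\cN(u)$ is normal to $N$, so
\[
\HH(v)-\HH(u)=\int_\Omega|\Delta z|^2+2\int_\Omega\big(F(u)\cdot\nabla\xi-f(u)\cdot\xi\big).
\]
By \eqref{div}, \eqref{xi} and \eqref{pointwise}, the absolute value of the last integral is at most
\begin{multline*}
C\int_\Omega\Big(|\nabla u|^2|\nabla z|^2+(|\nabla^2u|^2+|\nabla u|^4)|z|^2\Big)\\
\le C\eps_0^2\int_\Omega\Big(\frac{|\nabla z|^2}{d^2}+\frac{|z|^2}{d^4}\Big)+C\|\nabla^2w\|_{L^{2n}}^2\|z\|^2_{L^{2n/(n-1)}} .
\end{multline*}
The inequalities of Hardy and Sobolev bound this by $C\eps_0^2\int|\Delta z|^2$. This proves \eqref{strong} for small $\eps_0$.

(b) Let $u,u'$ be two such harmonic maps and $z=u'-u$. Their Laplacians are normal to $N$, and are bounded by $C|\nabla u|^2$ and $C|\nabla u'|^2$. By the first inequality in \eqref{xi}, \eqref{pointwise} and the first order Hardy inequality,
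\[
\int_\Omega|\nabla z|^2=\int_\Omega(\Delta u-\Delta u')\cdot z\le C\eps_0^2\int_\Omega\frac{|z|^2}{d^2}\le C\eps_0^2\int_\Omega|\nabla z|^2 .
\]
Hence $z=0$.
\end{proof}

\section{Boundary layers}

We first solve a model problem on the flat half cylinder $Z=(\R/2\pi\mathbb Z)\times[0,\infty)$, with coordinates $(\theta,\tau)$. The mean over $\theta$ is denoted by $\langle\cdot\rangle$.

For $q\in N$ we parametrize $N$ near $q$ by a map $G_q$, defined on a ball of fixed radius in $T_qN$. In the extrinsic case we write $N$ as a graph over its tangent space:
\[
G_q(v)=q+v+\phi_q(v),\qquad\phi_q(v)=\tfrac12A_q(v,v)+O(|v|^3)\in(T_qN)^\perp .
\]
In the intrinsic case we take $G_q=\exp_q$. For a map $V:Z\to T_qN$ with small values, define $\cC_q(V)$ by
\[
E(G_q(V))=DG_q(V)\,\cC_q(V).
\]
Then $\cC_q(V)=\Delta^2V+\cM_q(V)$, where $\cM_q$ is a sum of terms \eqref{form} depending smoothly on $q$. Put $\mathcal BV=\p_\tau V(\cdot,0)-\langle\p_\tau V(\cdot,0)\rangle$. The model problem is
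\begin{equation}\label{cell}
\cC_q(V)=0,\qquad V(\cdot,0)=0,\qquad\mathcal BV=b,\qquad V\to\text{const}\ \text{ as }\tau\to\infty .
\end{equation}
Neither the limit nor the mean slope at $\tau=0$ is prescribed.

For $j\ge6$ and $\gamma\in\{\frac13,\frac12\}$ we use the following spaces of $T_qN$-valued maps, with their natural norms:
\begin{align*}
X^j_\gamma&=\{V=V_\infty+V':\ V_\infty\text{ constant},\ e^{\gamma\tau}V'\in H^j(Z),\ V(\cdot,0)=0\},\\
Y^j_\gamma&=e^{-\gamma\tau}H^{j-4}(Z)\times\{b\in H^{j-3/2}(S^1):\langle b\rangle=0\}.
\end{align*}
We write $\|b\|$ for the $H^{9/2}(S^1)$ norm. Smoothness in $q$ is understood in local frames of $TN$.

\begin{lemma}\label{model}
There are $\eps_1,C>0$, depending only on $N$, with the following properties.

{\rm(a)} If $\langle b\rangle=0$ and $\|b\|<\eps_1$, then \eqref{cell} has a unique small solution $V(q,b)\in X^6_{1/2}$, and its norm is at most $C\|b\|$. For every $j\ge6$, on the set of such $b\in H^{j-3/2}$, the map $(q,b)\mapsto V(q,b)\in X^j_{1/2}$ is smooth.

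{\rm(b)} If $b$ is also smooth, then $\big(D\cC_q(V(q,b)),\mathcal B\big):X^j_{1/3}\to Y^j_{1/3}$ is an isomorphism for every $j\ge6$.
\end{lemma}

\begin{proof}
We claim that $\mathcal L=(\Delta^2,\mathcal B):X^j_\gamma\to Y^j_\gamma$ is an isomorphism. Expand in Fourier series in $\theta$. On the modes $l\ne0$, conjugating $\Delta$ by $e^{\gamma\tau}$ gives the symbol $(i\xi-\gamma)^2-l^2$, whose modulus is at least $\frac34(\xi^2+l^2)$. So we can extend the right side to the full cylinder and solve there, gaining four derivatives. The two boundary conditions are then met in a unique way by adding solutions $(\alpha_l+\beta_l\tau)e^{-|l|\tau+il\theta}$. Their squared norms are at most $C(|l|^{2j-1}|\alpha_l|^2+|l|^{2j-3}|\beta_l|^2)$, which is summable by the trace theorem.

On the mode $l=0$ the condition on $\mathcal B$ is empty. The unique solution of $V''''=g$ in $X^j_\gamma$ is $V_\infty+\frac16\int_\tau^\infty(\sigma-\tau)^3g(\sigma)\,d\sigma$, where
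\begin{equation}\label{moments}
V_\infty=-\frac16\int_0^\infty\tau^3g\,d\tau,\qquad\text{and then}\qquad\p_\tau V(0)=-\frac12\int_0^\infty\tau^2g\,d\tau .
\end{equation}
This proves the claim.

Since $H^{j-3}(Z)$ is an algebra, $\cM_q$ is a smooth map from the elements of $X^j_\gamma$ with small values to $e^{-\gamma\tau}H^{j-3}(Z)$. It vanishes to second order at $0$. The implicit function theorem gives (a) for $j=6$. The identity $V=\mathcal L^{-1}(-\cM_q(V),b)$ gives it for all $j$ by induction.

Every coefficient of $D\cM_q(V(q,b))$ contains a derivative of $V(q,b)$ as a factor. So this operator has norm at most $C\|b\|$ from $X^6_{1/3}$ to $e^{-\tau/3}H^2(Z)$. This gives (b) for $j=6$, and the same induction applies.
\end{proof}

Define the \emph{shift} and the \emph{mean slope} of the layer by
\[
S(q,b)=V(q,b)_\infty,\qquad M(q,b)=\langle\p_\tau V(q,b)(\cdot,0)\rangle .
\]
Both vanish for the linear equation. We compute them for special data $B$, to each of which we attach a vector $X\in T_qN$. In the extrinsic case, for $e\in T_qN$, put
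\begin{equation}\label{Bext}
B=(\cos\theta+\cos2\theta+\cos3\theta)\,e,\qquad X\cdot z=A_q(e,e)\cdot A_q(e,z)\quad(z\in T_qN).
\end{equation}
In the intrinsic case, for $e,e'\in T_qN$, put
\begin{equation}\label{Bint}
B=\cos\theta\;e+\cos2\theta\;e',\qquad X=R(e',e)e .
\end{equation}

\begin{lemma}[Cubic shift]\label{shift}
In each of the two cases there are numerical constants $c_1,c_2>0$ such that, as $s\to0$,
\begin{equation}\label{cubic}
S(q,sB)=c_1s^3X+O(s^4),\qquad M(q,sB)=c_2s^3X+O(s^4).
\end{equation}
Under \eqref{hypA}, respectively \eqref{hypR}, the vectors $X$ span $T_qN$.
\end{lemma}

\begin{proof}
The formulas below show that $\cM_q$ has no quadratic part. Let $V_1=\mathcal L^{-1}(0,B)$ and write $\cC_q(sV_1)=s^3\Gamma+O(s^4)$. Then
\[
V(q,sB)=sV_1-s^3\mathcal L^{-1}(\Gamma,0)+O(s^4),\qquad\langle V_1\rangle=0 .
\]
By \eqref{moments},
\begin{equation}\label{SM}
S(q,sB)=\frac{s^3}6\int_0^\infty\tau^3\langle\Gamma\rangle\,d\tau+O(s^4),\qquad
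M(q,sB)=\frac{s^3}2\int_0^\infty\tau^2\langle\Gamma\rangle\,d\tau+O(s^4).
\end{equation}

\emph{The extrinsic case.} With $D\phi=D\phi_q(V)$ we have
\[
\cC_q(V)=(I+D\phi^TD\phi)^{-1}\big(\Delta^2V+D\phi^T\Delta^2(\phi_q(V))\big).
\]
Here $V_1=\tau h\,e$, where $h=\sum_{l=1}^3e^{-l\tau}\cos l\theta$ is harmonic. Thus $\Gamma=\frac12\tau h\,\Delta^2(\tau^2h^2)X$. For $j=2,3$, integration by parts produces no boundary terms, and gives
\[
\int_0^\infty\tau^j\langle\Gamma\rangle\,d\tau=\tfrac12I_jX,\qquad I_j=\int_0^\infty\big\langle\tau^2h^2\,\Delta^2(\tau^{j+1}h)\big\rangle\,d\tau .
\]
Since $h$ is harmonic,
\[
\Delta^2(\tau^4h)=24(h+4\tau h_\tau+2\tau^2h_{\tau\tau}),\qquad\Delta^2(\tau^3h)=24(h_\tau+\tau h_{\tau\tau}).
\]
For $l_i\in\{1,2,3\}$, the mean of $\cos l_1\theta\cos l_2\theta\cos l_3\theta$ is $\frac14$ for the three orderings of $(1,1,2)$ and the six orderings of $(1,2,3)$. Otherwise it is zero. Let $l_1$ be the frequency in the differentiated factor, $l=l_1+l_2+l_3$ and $x=l_1/l$. Such an ordered triple contributes
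\[
12\,l^{-3}(1-12x+24x^2)\ \text{ to }I_3,\qquad12\,l^{-2}(3x^2-x)\ \text{ to }I_2 .
\]
Summing over the two groups of triples, we obtain
\[
I_3=0+\frac1{27},\qquad I_2=\frac3{32}+\frac19 .
\]
This proves \eqref{cubic}. The zero in $I_3$ is the reason for using three frequencies.

Suppose that $z$ is orthogonal to every $X$, so that $A_q(e,e)\cdot A_q(e,z)=0$ for all $e$. Taking $e=z$ gives $A_q(z,z)=0$. Replacing $e$ by $e+z$ then gives $|A_q(e,z)|^2=0$. By \eqref{hypA}, $z=0$.

\emph{The intrinsic case.} In normal coordinates the metric at $V$ is $|z|^2-\frac13R(z,V)V\cdot z$, and the tension field is $\Delta V+\frac23\sum_iR(V,\p_iV)\p_iV$, up to terms of higher order in $V$. So the energy density has no cubic part, and its quartic part is
\[
Q(V)=-\tfrac13R(\Delta V,V)V\cdot\Delta V+\tfrac43\sum_iR(V,\p_iV)\p_iV\cdot\Delta V .
\]
Let $\varphi=\tau^j$ with $j=2,3$, and let $z\in T_qN$. Since $\varphi$ and $\nabla\varphi$ vanish at $\tau=0$, and $V_1$ decays exponentially, the first variation formula gives
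\[
\int_0^\infty\tau^j\langle\Gamma\rangle\cdot z\,d\tau=\frac12\int_0^\infty\big\langle DQ(V_1)(\varphi z)\big\rangle\,d\tau .
\]
Here $V_1=\alpha e+\beta e'$, with $\alpha=\tau e^{-\tau}\cos\theta$ and $\beta=\tau e^{-2\tau}\cos2\theta$. Only the terms quadratic in $\alpha$ and linear in $\beta$ have nonzero mean. By the symmetries of $R$, their sum in $\frac12DQ(V_1)(\varphi z)$ is $(X\cdot z)\,\omega$, where
\begin{align*}
\omega={}&-\tfrac13(\alpha\Delta\beta-\beta\Delta\alpha)(\alpha\Delta\varphi-\varphi\Delta\alpha)
+\tfrac23(\beta\nabla\alpha-\alpha\nabla\beta)\cdot(\Delta\varphi\nabla\alpha-\Delta\alpha\nabla\varphi)\\
&+\tfrac23(\varphi\nabla\alpha-\alpha\nabla\varphi)\cdot(\Delta\beta\nabla\alpha-\Delta\alpha\nabla\beta).
\end{align*}
We have $\Delta\alpha=-2e^{-\tau}\cos\theta$ and $\Delta\beta=-4e^{-2\tau}\cos2\theta$. The means of the three products, without their numerical coefficients, are $\tau^je^{-4\tau}$ times
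\[
-\tfrac{j(j-1)}2-\tau,\qquad\tfrac{j(j-1)}4+\big(\tfrac j2-j(j-1)\big)\tau,\qquad\tfrac{j-1}2+\tfrac\tau2+2\tau^2 .
\]
Hence
\[
\langle\omega\rangle=\tfrac13\big(j^2-1+(2+3j-2j^2)\tau+4\tau^2\big)\tau^je^{-4\tau}.
\]
Its integral is $\frac3{64}$ for $j=3$ and $\frac1{16}$ for $j=2$. By \eqref{SM} this proves \eqref{cubic}. Finally, $X\cdot z=R(z,e)e\cdot e'$, so \eqref{hypR} says that the vectors $X$ span $T_qN$.
\end{proof}

We now place these layers along $\p\Omega$. Near $\p\Omega$ write $x=y+t\nu(y)$, with $y\in\p\Omega$ and $t=d(x)$. For $i=1,2$, let $\lambda_i(y)$ be the length of the tangential gradient of the coordinate function $y_i$, and put $\Sigma_i=\{\lambda_i>0\}$. These two open sets cover $\p\Omega$.

Let $\psi\in C^\infty(\p\Omega,N)$ be null-homotopic. A \emph{profile} along $\psi$ is a smooth map $b(y,\theta)\in T_{\psi(y)}N$ with $\langle b(y,\cdot)\rangle=0$, which vanishes for $y$ outside a compact subset of one of the sets $\Sigma_i$. We write $b(y)=b(y,\cdot)$.

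\begin{lemma}[Adding a layer]\label{layer}
There is $\eps_2=\eps_2(\Omega,N)\in(0,\eps_1)$ with the following property. Let $K\subset\Sigma_i$ be compact and $\lambda=\lambda_i$. Let $b_\delta$ $(\delta\ge0)$ and $b'$ be profiles along $\psi$ supported in $K$. Assume that $b_\delta\to b_0$ in $C^\infty$ as $\delta\to0$, and that $\sup_y\|b_0(y)\|<\eps_2$. Let $U$ be an admissible map with
\[
U=G_\psi(S(\psi,b_0))\quad\text{on }\p\Omega .
\]
Then for all small $\delta>0$ there is an admissible map $U_\delta$ with $U_\delta=\psi$ on $\p\Omega$ and $\sup|U_\delta-U|<r_0$. If $b_0=0$, then moreover
\begin{equation}\label{neumann}
\p_\nu U_\delta=\p_\nu U+\lambda\Big(\frac{b_\delta(y,y_i/\delta)+M(\psi,b_\delta)}\delta+b'(y,y_i/\delta)+m_\delta(y)\Big),
\end{equation}
where $m_\delta\to0$ uniformly, and $m_\delta=0$ if $b_\delta=0$.
\end{lemma}

It is essential that $\eps_2$ does not depend on $U$ or $\psi$. Only the threshold for $\delta$ does.

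\begin{proof}
In this proof $C_0$ denotes constants depending only on $n$ and $N$. The constants $C,c$ may depend on all the data, but not on $\delta$.

\emph{Step 1. The ansatz.} As $\psi$ is null-homotopic, an orthonormal frame identifies $\psi^*TN$ with $\p\Omega\times\R^k$. In a sufficiently thin collar $\{t\le t_0\}$ we can write $U=G_{\psi(y)}(v(y,t))$, with $v(y,0)=S(\psi(y),b_0(y))$ and $|v|\le C_0\eps_2$. Put
\[
V_0(y,\cdot,\cdot)=V(\psi(y),b_\delta(y)),\qquad W_0=V_0-v(y,0).
\]
The limit of $W_0$ as $\tau\to\infty$ is $W_{0,\infty}=S(\psi,b_\delta)-S(\psi,b_0)$. It tends to zero in $C^\infty(\p\Omega)$. By Lemma \ref{model}(a), $W_0-W_{0,\infty}$ and all its derivatives in $(y,\theta,\tau)$ are $O(e^{-\tau/2})$, uniformly in $\delta$.

For a function $W(y,\theta,\tau)$ write $W^\delta(x)=W(y,y_i/\delta,\lambda(y)t/\delta)$. Let $\zeta(t)\in[0,1]$ be a cutoff supported in $[0,t_0)$ and equal to $1$ on $[0,t_0/2]$. With a corrector $W_1(y,\cdot,\cdot)\in\bigcap_jX^j_{1/3}$ to be chosen, set
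\[
V_\delta=v+\zeta\,(W_0+\delta W_1)^\delta,\qquad\overline V_\delta=v+\zeta\,(W_{0,\infty}+\delta W_{1,\infty}).
\]
Let $U_\delta=G_{\psi(y)}(V_\delta)$ in the collar and $U_\delta=U$ elsewhere. Since $V_0$ and $W_1$ vanish at $\tau=0$, the trace of $U_\delta$ is $\psi$.

\emph{Step 2. The corrector.} For maps $V$ on the collar define $\cF(V)$ by
\[
E(G_{\psi(y)}(V))=DG_{\psi(y)}(V)\,\cF(V).
\]
It is a sum of products of derivatives of $V$ of total order at most four, with coefficients smooth in $(x,V)$. Let $JW$ denote the $4$-jet of $W$ in the variables $(y,\theta,\tau)$. The chain rule gives
\[
\delta^4\cF(v+W^\delta)=\Phi\big(y,t,\delta,(JW)^\delta\big),
\]
with a function $\Phi$ which is independent of $W$ and smooth up to $\delta=0$. At $\delta=0$ only the terms in which four derivatives fall on the variables $\theta,\tau$ survive. At $t=0$ the gradients of the two phases $y_i$ and $\lambda(y)t$ are orthogonal, and both have length $\lambda$. The operator $E$ is invariant under rigid motions of the domain and homogeneous of degree four under dilations. Therefore
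\begin{equation}\label{principal}
\Phi(y,0,0,JW)=\lambda^4\,\cC_{\psi(y)}\big(v(y,0)+W(y,\cdot,\cdot)\big).
\end{equation}

Fix $\delta$ and a point $(y,\theta,\tau)$ with $y\in\Sigma_i$ and $\delta\tau/\lambda\le t_0$. For $0\le\sigma\le\delta$ consider
\[
\Theta(\sigma)=\Phi\Big(y,\frac{\sigma\tau}\lambda,\sigma,J(W_0+\sigma W_1)\Big)-\Phi\Big(y,\frac{\sigma\tau}\lambda,\sigma,J(W_{0,\infty}+\sigma W_{1,\infty})\Big).
\]
The operator $\cC_{\psi(y)}$ annihilates $V_0$ and all constants. So \eqref{principal} gives
\[
\Theta(0)=0,\qquad\Theta'(0)=\lambda^4D\cC_{\psi(y)}(V_0)W_1+g,
\]
where $g$ is defined for all $\tau\ge0$ by
\[
g=\Big(\frac\tau\lambda\p_t\Phi+\p_\delta\Phi\Big)(y,0,0,JW_0)-\Big(\frac\tau\lambda\p_t\Phi+\p_\delta\Phi\Big)(y,0,0,JW_{0,\infty}).
\]
This function does not involve $W_1$. It vanishes for $y\notin K$, where $W_0=0$. It is $O((1+\tau)e^{-\tau/2})$, together with all its derivatives. By Lemma \ref{model}(b) we can define $W_1$ by
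\begin{equation}\label{corrector}
D\cC_{\psi(y)}(V_0)W_1=-\lambda^{-4}g,\qquad\mathcal BW_1=b'(y).
\end{equation}
Then $W_1$ is smooth and vanishes for $y\notin K$. Uniformly in $\delta$, the limit $W_{1,\infty}$ is bounded in $C^\infty$, and $W_1-W_{1,\infty}$ is $O(e^{-\tau/3})$ with all its derivatives. In particular $U_\delta$ is smooth, it equals $U$ for $y\notin K$, and $\overline V_\delta\to v$ in $C^\infty$.

\emph{Step 3. The residual.} Now $\Theta(0)=\Theta'(0)=0$. The second derivative $\Theta''$ is the difference of the values at $(JW_0,JW_1)$ and at $(JW_{0,\infty},JW_{1,\infty})$ of one smooth expression, with at most two explicit factors $\tau/\lambda$. Since $\lambda\ge c$ on $K$, we get $|\Theta''|\le C(1+\tau)^2e^{-\tau/3}$. Hence $|\Theta(\delta)|\le C\delta^2e^{-\tau/4}$, which for $t\le t_0/2$ gives
\[
|\cF(V_\delta)-\cF(\overline V_\delta)|\le C\delta^{-2}e^{-ct/\delta}.
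\]
Also $|V_\delta-\overline V_\delta|\le Ce^{-ct/\delta}$. For $t\ge t_0/2$, the difference $V_\delta-\overline V_\delta$ is $O(e^{-c/\delta})$ in $C^4$. It follows that, uniformly in $\Omega$,
\[
|E(U_\delta)-E(U)|\le C\delta^{-2}e^{-cd/\delta}+o(1).
\]
The $L^p$ norm of $d^2\delta^{-2}e^{-cd/\delta}$ is $O(\delta^{1/p})$. Thus $\res(U_\delta)\to\res(U)<\eps_0$.

\emph{Step 4. The seminorm.} On $\{d\ge\sqrt\delta\}$, the $C^2$ norm of $U_\delta-U$ tends to zero. For $t\le\sqrt\delta$, $y\in K$ and small $\delta$, the gradients of both phases have length at most $2\lambda$. Since $t\lambda/\delta=\tau$, we have there
\[
t|\nabla U_\delta|+t^2|\nabla^2U_\delta|\le C_0\big(\tau|\nabla_ZV_0|+\tau^2|\nabla_ZV_0|^2+\tau^2|\nabla_Z^2V_0|\big)+C\sqrt\delta ,
\]
where $\nabla_Z$ is the gradient in $(\theta,\tau)$. By Lemma \ref{model}(a), the first term on the right is at most $C_0\eps_2$. Therefore
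\[
\limsup_{\delta\to0}\,[U_\delta]\le\max\{[U],\,C_0\eps_2\},\qquad\limsup_{\delta\to0}\,\sup|U_\delta-U|\le C_0\eps_2 .
\]
We choose $\eps_2$ with $C_0\eps_2<\min\{\eps_0,r_0\}$, and so small that all the values above lie in the domain of the charts. Then $U_\delta$ is admissible for small $\delta$.

\emph{Step 5. The normal derivative.} If $b_0=0$, then $v(y,0)=0$ and $\p_tv(y,0)=\p_\nu U$. Differentiating $V_\delta$ at $t=0$ gives \eqref{neumann}, with $m_\delta(y)=\langle\p_\tau W_1(y,\cdot,0)\rangle$. If $b_\delta=0$, then $V_0=0$ and $g=0$, so $W_1=\mathcal L^{-1}(0,b')$ has mean zero and $m_\delta=0$. The solution of \eqref{corrector} depends continuously on $b_\delta\in C^\infty$, so $m_\delta\to0$ whenever $b_0=0$.
\end{proof}

\section{Proof of Theorems A, B and C}

We assume \eqref{hypA} in the extrinsic case and \eqref{hypR} in the intrinsic case. Fix $\rho_i\in C_c^\infty(\Sigma_i)$ with $\rho_1^3+\rho_2^3=1$ on $\p\Omega$.

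\begin{lemma}\label{decomp}
There are finitely many trigonometric polynomials $b_1,\dots,b_I$ with mean zero and values in $T_qN$, and vectors $Y_1,\dots,Y_I\in T_qN$, all depending smoothly on $y\in\p\Omega$ and $(q,v)\in TN$, such that $\sum_jY_j=v$ and, locally uniformly,
\[
S(q,sb_j)=s^3Y_j+O(s^4),\qquad M(q,sb_j)=\frac{c_2}{c_1}s^3Y_j+O(s^4).
\]
Each $b_j$ vanishes for $y$ outside the support of one of $\rho_1,\rho_2$.
\end{lemma}

\begin{proof}
In \eqref{Bext} and \eqref{Bint}, take for $e,e'$ the projections to $T_qN$ of fixed vectors of $\R^L$. This gives pairs $(B(q),X(q))$ which are smooth on $N$. By Lemma \ref{shift} and compactness, there are finitely many such pairs $(B_a,X_a)$ for which the $X_a$ span every tangent space. So we can write $v=c_1\sum_a\mu_a(q,v)X_a(q)$ with smooth coefficients $\mu_a$. The functions
\[
\mu_a^+=(1+\mu_a+\mu_a^2)^{1/3},\qquad\mu_a^-=-(1+\mu_a^2)^{1/3}
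\]
are smooth, and their cubes add up to $\mu_a$. Let the $b_j$ run through the products $\rho_i(y)\mu_a^\pm B_a$, with $Y_j=c_1(\rho_i\mu_a^\pm)^3X_a$, and apply \eqref{cubic}.
\end{proof}

For null-homotopic $\psi,\psi'\in C^\infty(\p\Omega,N)$, write $\psi\to\psi'$ if $\psi'=G_\psi(S(\psi,b))$ for a profile $b$ along $\psi$ with $\sup_y\|b(y)\|<\eps_2$. In this situation Lemma \ref{layer}, with $b_\delta=b$ and $b'=0$, turns an admissible map with trace $\psi'$ into one with trace $\psi$.

\begin{lemma}\label{chain}
There is $r_1\in(0,r_0/10)$ such that any two null-homotopic maps $\psi,\psi'\in C^\infty(\p\Omega,N)$ with $\sup|\psi-\psi'|<r_1$ are joined by a chain
\[
\psi=\psi_0\to\psi_1\to\dots\to\psi_I=\psi',\qquad\sup|\psi_j-\psi|\le r_0/10 .
\]
\end{lemma}

\begin{proof}
For $y\in\p\Omega$, $(q,v)\in TN$ with $|v|\le1$, and small $s$, define
\[
q_0=q,\qquad q_j=G_{q_{j-1}}\Big(S\big(q_{j-1},\,s\,b_j(y,q_{j-1},P(q_{j-1})v)\big)\Big),\quad1\le j\le I .
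\]
These points depend smoothly on $(s,y,q,v)$. By Lemma \ref{decomp}, $q_j=q+O(s^3)$ and $G_q^{-1}(q_I)=s^3v+O(s^4)$. Thus $s^{-3}G_q^{-1}(q_I)$ is smooth up to $s=0$, where it equals $v$.

Fix a small $s>0$. By compactness and the inverse function theorem, for every $z\in T_qN$ with $|z|<\frac12$ there is $v(y,q,z)$ in the unit ball, smooth in all variables, for which $q_I=G_q(s^3z)$. We take $s$ so small that also $\|sb_j\|<\eps_2$ and $|q_j-q|\le r_0/10$ for all these data. If $r_1$ is small, then $\psi'=G_\psi(s^3z)$ for a smooth section $z$ with $|z|<\frac12$. Let $\psi_j(y)$ be the point $q_j$ obtained from $q=\psi(y)$ and $v=v(y,\psi(y),z(y))$.
\end{proof}

\begin{proposition}\label{approx}
Let $u_0,\psi,\chi,\eta$ be as in Theorem B. There is an admissible map which satisfies {\rm(a)} and {\rm(b)} of that theorem.
\end{proposition}

\begin{proof}
\emph{Step 1. The trace and the homotopy class.} Subdivide a smooth homotopy from $u_0$ to a constant $q_*$, so that consecutive maps have uniform distance less than $r_1$. Join their traces by Lemma \ref{chain}. This gives a finite chain
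\[
\psi=\psi_0\to\psi_1\to\dots\to\psi_m\equiv q_* .
\]
We extend each $\psi_j$ to a continuous map $h_j:\overline\Omega\to N$. The trace of a map of the subdivision is extended by that map. Any other $\psi_j$ is within $r_0/10$ of the trace of the preceding map $h$ of the subdivision. In that case we put $h_j=\Pi(h+\xi_j)$, where $\xi_j$ is a continuous extension of $\psi_j-h|_{\p\Omega}$ with $|\xi_j|\le r_0/10$. Then $h_0=u_0$, $h_m\equiv q_*$ and $\sup|h_{j-1}-h_j|<r_0$.

The constant map $U_m\equiv q_*$ is admissible. Lemma \ref{layer} successively gives admissible maps $U_{m-1},\dots,U_0$, where $U_j$ has trace $\psi_j$ and $\sup|U_{j-1}-U_j|<r_0$. If $H_s$ is a homotopy from $U_j$ to $h_j$ relative to $\p\Omega$, then
\[
\Pi\big(H_s+(1-s)(U_{j-1}-U_j)+s(h_{j-1}-h_j)\big)
\]
is such a homotopy from $U_{j-1}$ to $h_{j-1}$. By induction, $U_0$ satisfies (a).

The remaining layers keep the trace fixed, and each moves the map by less than $r_0$. They therefore preserve (a). We shall use that every profile $b$ supported in $\Sigma_i$ satisfies
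\begin{equation}\label{osc}
\|b(y,y_i/\delta)\|_{H^{-1}(\p\Omega)}\le C\delta .
\end{equation}
Indeed, write $b=\p_\theta\hat b$ with a profile $\hat b$, and let $\xi$ be the tangential gradient of $y_i$ divided by $\lambda_i^2$. Then
\[
b(y,y_i/\delta)=\delta\,\xi\cdot\nabla\big(\hat b(y,y_i/\delta)\big)-\delta\,(\xi\cdot\nabla_y\hat b)(y,y_i/\delta),
\]
and \eqref{osc} follows by integration by parts.

\emph{Step 2. Weak approximation of $\chi$.} Evaluate the $b_j$ and $Y_j$ of Lemma \ref{decomp} at $q=\psi(y)$ and $v=\chi(y)-\p_\nu U_0(y)$. For $j=1,\dots,I$ in turn, apply Lemma \ref{layer} to the current map with
\[
b_\delta=\Big(\frac{c_1\delta}{c_2\lambda}\Big)^{1/3}b_j,\qquad b'=0 .
\]
In \eqref{neumann}, the term $\lambda\delta^{-1}M(\psi,b_\delta)$ tends uniformly to $Y_j$. The term $\lambda\delta^{-1}b_\delta(y,y_i/\delta)$ is $O(\delta^{1/3})$ in $H^{-1}$, by \eqref{osc}. So the $j$-th layer changes the normal derivative by $Y_j$, up to an error which is as small in $H^{-1}$ as we wish. Since $\sum_jY_j=\chi-\p_\nu U_0$, we obtain an admissible map $U$ with (a) and
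\[
\|\p_\nu U-\chi\|_{H^{-1}}<\eta/2 .
\]

\emph{Step 3. Equality outside a small set.} Let $\kappa(\theta)$ be a smooth periodic function of mean zero which equals $1$ outside an arc of length $\eta'$. Put $z=\chi-\p_\nu U$. For $i=1,2$ in turn, apply Lemma \ref{layer} with
\[
b_\delta=0,\qquad b'=\lambda_i^{-1}\rho_i^3\,\kappa(\theta)\,z,\qquad\delta=\delta_i .
\]
By \eqref{neumann}, the resulting admissible map has the normal derivative
\[
\p_\nu U+\sum_{i=1}^2\rho_i^3\,\kappa(y_i/\delta_i)\,z .
\]
By \eqref{osc}, the sum has $H^{-1}$ norm less than $\eta/2$ if $\delta_1,\delta_2$ are small. The normal derivative equals $\chi$ outside the two sets $\{y\in\operatorname{spt}\rho_i:\kappa(y_i/\delta_i)\ne1\}$. Near each point of $\operatorname{spt}\rho_i$, the function $y_i$ is part of a coordinate system on $\p\Omega$. So for $\delta_i\le1$ these sets have total measure at most $C\eta'$, where $C$ depends only on $\Omega,\rho_1,\rho_2$. It suffices to take $\eta'<\eta/C$.
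\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{exact} to the map of Proposition \ref{approx}. The resulting smooth biharmonic map has the same trace, normal derivative and relative homotopy class, so it satisfies (a) and (b). Lemma \ref{min}(a) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Hopf's theorem, $\psi$ extends to a map $u_0\in C^\infty(\overline{B^5},S^4)$. This map is null-homotopic because the ball is contractible. The sphere satisfies \eqref{hypA}, so Theorem B applies. By (b), the normal derivatives of the resulting maps approximate every smooth section of $\psi^*TS^4$ in $H^{-1}$. Hence there are infinitely many of these maps.
\end{proof}

\begin{proof}[Proof of Theorem C]
Proposition \ref{approx} and Lemma \ref{exact} give an intrinsic biharmonic map with (a) and (b). Choose a smooth section $\chi'\ne\chi$ which agrees with $\chi$ outside a set of measure less than $\eta/2$, and such that $\beta=\|\chi-\chi'\|_{H^{-1}}<\eta/2$. Apply the construction to both $\chi$ and $\chi'$, with $\beta/2$ in place of $\eta$. We obtain two different solutions, both satisfying (a) and (b) for $\chi$ and $\eta$. By Lemma \ref{min}(b), one of them is not harmonic.
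\end{proof}

\section{Appendix}

We give examples which limit possible improvements of Theorem B. The first shows that $\p_\nu u=\chi$ cannot be required on all of $\p\Omega$, even if minimality is given up. It combines the Pohozaev identity with the minimality of the equator map, which is due to Hong--Thompson \cite{HT}.

\begin{propAone}
{\rm(i)} A smooth biharmonic map $\overline{B^5}\to S^4$ with constant trace and $\p_\nu u=0$ is constant. In particular, the nonzero class of $\pi_5(S^4)$ contains no such map.

{\rm(ii)} For $n\ge10$, no smooth biharmonic map $\overline{B^n}\to S^n$ satisfies $u(y)=(y,0)$ and $\p_\nu u=0$ on $\p B^n$, although this trace is null-homotopic.
\end{propAone}

\begin{proof}
Let $u$ be smooth and biharmonic on $\overline{B^n}$, with trace $\psi$ and $\p_\nu u=0$. The field $x\cdot\nabla u$ is tangent to the target and vanishes on $\p B^n$. Multiplying it by $\Delta^2u$ and integrating by parts gives
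\[
0=\Big(2-\frac n2\Big)\HH(u)+\int_{\p B^n}\Big(\frac12|\Delta u|^2-\Delta u\cdot u_{rr}\Big).
\]
On the boundary $\Delta u=u_{rr}+\Delta_{S^{n-1}}\psi$. Thus
\begin{equation}\label{poho}
(n-4)\HH(u)=\int_{\p B^n}\big(|\Delta_{S^{n-1}}\psi|^2-|u_{rr}|^2\big).
\end{equation}
This proves (i).

In (ii), \eqref{poho} gives $\HH(u)\le\HH(u_*)$, where $u_*=(x/|x|,0)$. We have $\Delta^2u_*=3(n-1)(n-3)|x|^{-4}u_*$. The difference $z=u-u_*\in W^{2,2}_0$ satisfies $2u_*\cdot z=-|z|^2$. By Rellich's inequality,
\begin{align*}
\HH(u)-\HH(u_*)&=\int_{B^n}\Big(|\Delta z|^2-3(n-1)(n-3)\frac{|z|^2}{|x|^4}\Big)\\
&\ge\Big(\frac{n^2(n-4)^2}{16}-3(n-1)(n-3)\Big)\int_{B^n}\frac{|z|^2}{|x|^4}.
\end{align*}
The constant is positive for $n\ge10$. Hence $u=u_*$, which is not smooth.
\end{proof}

The second example shows that Theorem B needs a hypothesis on the free homotopy class of $u_0$.

\begin{propAtwo}
Let $\Omega=\{x\in\R^5:1<|x|<3\}$. There is a constant $D$ such that every smooth minimizing biharmonic map $u:\overline\Omega\to S^4$ has degree at most $D$ in absolute value on the spheres $\{|x|=r\}$.
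\end{propAtwo}

\begin{proof}
The Caccioppoli inequality \cite[Lemma 2.3]{HW} implies that a minimizing biharmonic map into $S^4$ satisfies $\int_{B_{r/2}(x)}|\Delta u|^2\le Cr$ whenever $\overline{B_r(x)}\subset\Omega$, with $C$ independent of $u$. So the energy of $u$ on $\{\frac32<|x|<\frac52\}$ is universally bounded. On the other hand, $|\Delta u|^2\ge|\nabla u|^4$, and $|\nabla u|^4$ is at least $16$ times the absolute value of the tangential Jacobian on each sphere. The same energy is therefore at least $16\,\mathcal H^4(S^4)\,|\deg u|$.
\end{proof}

\end{document}
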